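\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\F{\mathcal{F}}\def\1{\mathbf{1}}\def\eps{\varepsilon}
\def\uX{\underline{X}}\def\ux{\underline{x}}
\DeclareMathOperator{\esssup}{ess\,sup}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title{The exact stationarity threshold for nonlinear autoregressions\\ with predetermined covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study nonlinear autoregressions of any order and dimension that contract in conditional expectation, with contraction matrices depending on covariates that may react to past noise. We define a feedback exponent through a stochastic form of the characteristic equation. Its negativity is necessary and sufficient for all models with the given matrices to have a stationary solution. It equals the Lyapunov exponent under strict exogeneity, but is larger in general: an ARCH(2) model whose coefficients always sum to $0.9$ can fail to have a stationary solution. We show that the Lyapunov criterion is restored by adding the information rate from the noise to the covariates, and that this correction is sharp. We also obtain moments, with an optimal order in the scalar case, and bounds for the functional dependence measure.
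\end{abstract}

\section{Introduction}
Inference for the model
\begin{equation}\label{model}
X_t=F\left(X_{t-1},\ldots,X_{t-q},Z_{t-1},\eps_t\right),\quad t\in\Z,
\end{equation}
with covariates $Z_t$ and i.i.d.\ noise $\eps_t$, usually starts from a stationary and ergodic solution. Whether one exists depends on how the two inputs are related. The covariates are \emph{strictly exogenous} if the two processes are independent; see \citet{Cha}. They are \emph{predetermined} if $\eps_t$ is independent of $\sigma(Z_s,\eps_s:s\leq t-1)$. Only the second notion allows shocks to feed back into the covariates.

Three kinds of results are available.

\paragraph{1.} If the random maps in (\ref{model}) are almost surely Lipschitz, a negative Lyapunov exponent suffices \citep{Bra,BP,Elt}. This exponent involves the joint law of the two inputs, and Poisson autoregressions are not covered.

\paragraph{2.} Under strict exogeneity the noise can be integrated out given the covariates. Drift or contraction coefficients may then depend on $Z_t$ and exceed one \citep{LR,DNT,LT}. With several lags, \citet{T21} uses the Lyapunov exponent $\gamma$ of the companion matrices of these coefficients.

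\paragraph{3.} For predetermined covariates, \citet{DT} extended the method of \citet{WS}. They assume a contraction in conditional expectation with deterministic matrices $A_1,\ldots,A_q$ whose sum has spectral radius below one. The infinite-order version of \citet{T23} also has deterministic coefficients.

\medskip
Debaly and Truquet ask whether their uniform condition can be relaxed. They single out higher-order models, moments and dependence coefficients as the main difficulties. The obvious guess is that $\gamma<0$ remains sufficient for predetermined covariates. This is false. Consider
\begin{equation}\label{arch}
Y_t=\eps_t\sqrt{1+cZ_{t-1}Y_{t-1}^2+c(1-Z_{t-1})Y_{t-2}^2},
\end{equation}
where $\E\eps_t^2=1$ and the $Z_t$ are i.i.d.\ Bernoulli$(1/2)$. The two coefficients always sum to $c$, and $\gamma<0$ for all $c<1$. Yet for $c=0.9$, and a noise such that $Z_t=1_{\{\eps_t^2>1\}}$, the equation can have no solution at all (Section \ref{sarch}).

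Our main result, Theorem \ref{main}, identifies the correct criterion for all orders and dimensions and for any stationary ergodic covariates. If the feedback exponent $\chi^*$ of the contraction matrices is negative, every model with these matrices has a unique non-anticipative stationary solution. If $\chi^*\geq0$, some model with these matrices has no stationary solution. The proof rests on a duality: $\chi^*$ is both an infimum over predictable weights and the largest Lyapunov exponent that a noise with conditional mean one can produce.

Several ideas come from other fields. The discounted supermartingale of Lemma \ref{defl} is in the spirit of \citet{RS}. The worst noise behaves like the log-optimal gambler of \citet{Kel}. Lemma \ref{dual} adapts the num\'eraire argument of mathematical finance \citep{KS} and the dual prices of von Neumann--Gale growth models \citep{BES}. The averaging in Section \ref{scomp} is standard in subadditive ergodic theory \citep{SS}. Directed information measures gains in growth rate in \citet{PKW} and \citet{RL}.

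Section \ref{general} contains the main theorem, and Section \ref{feedback} compares $\chi^*$ with $\gamma$. Moments and functional dependence are treated in Section \ref{moments}. Sections \ref{examples} and \ref{concl} give examples and concluding remarks. All proofs are in Section \ref{proofs}.

\section{General results}\label{general}
For a vector or a matrix, $|\cdot|$ is the sum of the absolute values of the entries, and $\preceq$ is the entrywise order. We write $\1$ for a column of ones. Conditional expectations of nonnegative variables may be infinite.

We work on a Polish probability space $(\Omega,\mathcal{A},\P)$ with an invertible, ergodic, measure-preserving map $T$ and a filtration $\F_t=T^{-t}\F_0$ that generates $\mathcal{A}$. A process on $\Omega$ is called stationary if $U_t=U_0\circ T^t$, and non-anticipative if it is adapted. For (\ref{model}), one takes $\F_t=\sigma(Z_s,\eps_s:s\leq t)$.

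\subsection{Conditional contraction with random matrices}
Let $E=E_1\times\cdots\times E_k$, where each $(E_j,d_j)$ is a complete separable metric space, and fix $p\geq1$. For $x,x'\in E$, let $\Delta(x,x')$ be the column vector with entries $d_j^p(x_j,x_j')$. We endow $E^q$ with the metric $d(y,y')=\left(\sum_i|\Delta(y_i,y_i')|\right)^{1/p}$. Consider
\begin{equation}\label{recur}
X_t=F\left(X_{t-1},\ldots,X_{t-q},\zeta_t\right),
\end{equation}
with $F$ measurable. Model (\ref{model}) corresponds to $\zeta_t=(Z_{t-1},\eps_t)$. Put $\uX_t=(X_t,\ldots,X_{t-q+1})$, $f_t(y)=(F(y,\zeta_t),y_1,\ldots,y_{q-1})$ and $f_s^t=f_t\circ\cdots\circ f_s$.

\paragraph{A1} For $1\leq i\leq q$, $(A_{i,t})_{t\in\Z}$ is a stationary sequence of nonnegative $k\times k$ matrices, $A_{i,t}$ is $\F_{t-1}$-measurable, and $\E\log^+|A_{i,0}|<\infty$.

\paragraph{A2} The process $(\zeta_t)$ is stationary and adapted, and $\E\log^+d(\ux,f_0(\ux))<\infty$ for some $\ux\in E^q$.

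\paragraph{A3} For all $\F_{t-1}$-measurable random elements $y,y'$ of $E^q$,
$$\E\left[\Delta\left(F(y,\zeta_t),F(y',\zeta_t)\right)\mid\F_{t-1}\right]\preceq\sum_{i=1}^qA_{i,t}\Delta(y_i,y_i').$$

For (\ref{model}) with predetermined covariates, {\bf A3} holds with $A_{i,t}=A_i(Z_{t-1})$ if, for all $y,y',z$,
\begin{equation}\label{point}
\E\,\Delta\left(F(y,z,\eps_0),F(y',z,\eps_0)\right)\preceq\sum_{i=1}^qA_i(z)\Delta(y_i,y_i').
\end{equation}
For $w\in\R_+^k$, define the companion matrix
$$B_t(w)=\begin{pmatrix}\mathrm{diag}(w)A_{1,t}\ \cdots\ \mathrm{diag}(w)A_{q-1,t}&\mathrm{diag}(w)A_{q,t}\\ I_{k(q-1)}&0\end{pmatrix},\qquad B_t=B_t(\1).$$
The Lyapunov exponent is $\gamma=\lim_n n^{-1}\E\log|B_n\cdots B_1|$.

\subsection{The feedback exponent}
A \emph{characteristic pair} consists of stationary row vectors $v_t\in(0,\infty)^k$ and stationary scalars $\lambda_t>0$, all with integrable logarithms, such that $v_t$ is $\F_{t-1}$-measurable, $\lambda_t$ is $\F_t$-measurable, and
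\begin{equation}\label{char}
\sum_{i=1}^q\E\left[\frac{v_{t+i}A_{i,t+i}}{\lambda_t\lambda_{t+1}\cdots\lambda_{t+i-1}}\,\Big|\,\F_t\right]\preceq v_t.
\end{equation}
For example, $v_t=\1'$ and $\lambda_t=1+q\sum_i|A_{i,t+1}|$ form such a pair. The \emph{feedback exponent} is
$$\chi^*=\inf\left\{\E\log\lambda_0:(v,\lambda)\text{ is a characteristic pair}\right\}\in[-\infty,\infty).$$

For the converse we need to adjoin a noise. Let $\bar\Omega=\Omega\times(\R_+^k)^{\Z}$, with coordinates $W_t$ on the second factor, with the product $\bar T$ of $T$ and the shift, and with $\bar\F_t=\F_t\vee\sigma(W_s:s\leq t)$. Let $\mathcal{M}$ be the set of probabilities $Q$ on $\bar\Omega$ with first marginal $\P$ such that, for all $t$ and all bounded measurable $g$ on $\Omega$,
\begin{equation}\label{mult}
\E_Q[g\mid\bar\F_t]=\E[g\mid\F_t],\qquad \E_Q[W_t\mid\bar\F_{t-1}]\preceq\1.
\end{equation}
The first condition says that $W$ carries no advance information about the original system. A \emph{multiplier} is a $\bar T$-invariant element of $\mathcal{M}$. Its exponent is
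$$\gamma(Q)=\lim_n n^{-1}\E_Q\log|B_n(W_n)\cdots B_1(W_1)|.$$
To a multiplier we attach the following model on $\R_+^k$, in which powers are taken entrywise:
\begin{equation}\label{worst}
X_t^p=\1+\mathrm{diag}(W_t)\sum_{i=1}^qA_{i,t}X_{t-i}^p.
\end{equation}

\begin{theo}\label{main}
Assume {\bf A1}.
\begin{enumerate}
\item Let $\chi^*<0$, and let (\ref{recur}) satisfy {\bf A2-A3}. For every $y\in E^q$, the backward iterations $f_{t-n}^t(y)$ converge almost surely to a limit $\uX_t$ that does not depend on $y$. It defines a stationary, ergodic and non-anticipative solution, which is the only non-anticipative solution bounded in probability. For every $\F_0$-measurable $y$,
$$\limsup_n n^{-1}\log d\left(f_1^n(y),\uX_n\right)\leq\chi^*/p\quad\text{a.s.}$$
\item We have $\chi^*=\max_Q\gamma(Q)$, the maximum being over all multipliers. It is attained by an ergodic multiplier $Q^*$.
\item Let $\chi^*\geq0$. Under $Q^*$, model (\ref{worst}) satisfies {\bf A2-A3} with the matrices $A_{i,t}$ and the filtration $(\bar\F_t)$, and it has no strictly stationary solution.
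\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item The extension in point 3 leaves the feedback exponent unchanged. Indeed, characteristic pairs remain characteristic by (\ref{mult}), and the exponent on $\bar\Omega$ is at least $\gamma(Q^*)$ by point 2.

\item Model (\ref{worst}) can be put in the form (\ref{model}). Let $\mu_{t-1}$ be the conditional law of $W_t$ given $\bar\F_{t-1}$. After adjoining independent uniform variables, the randomized quantile transform gives $W_t=w(\mu_{t-1},\eps_t)$, with $\eps_t$ uniform and independent of the past. The predetermined covariate is $Z_{t-1}=(A_{1,t},\ldots,A_{q,t},\mu_{t-1})$.

\item Suppose $A_{i,t}\preceq\bar A_i$, with deterministic $\bar A_i$ whose sum has spectral radius below one. For some $\lambda<1$, the same holds for $S=\sum_i\lambda^{-i}\bar A_i$. Then $v=\1'(I-S)^{-1}$ and $\lambda$ solve (\ref{char}), so $\chi^*<0$. This is the condition of \citet[Theorem 4]{DT}.

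\item Taking $W_t=\1$ gives $\gamma\leq\chi^*$. Under strict exogeneity we may put the whole covariate process into every $\F_t$. Then $\E_Q[B_n(W_n)\cdots B_1(W_1)\mid\bar\F_0]\preceq B_n\cdots B_1$, and Jensen's inequality gives $\chi^*=\gamma$. Equality also holds if $k=q=1$: take $v_t=1$, $\lambda_t=A_{1,t+1}+\eta$, and let $\eta\downarrow0$.

\item For $q=1$, (\ref{char}) reads $v_{t+1}A_{1,t+1}\preceq\lambda_tv_t$, so enlarging the filtration can only lower $\chi^*$. The exponent in the natural filtration of $Z$ is therefore the exact threshold when only the law of the covariates is known. For $q\geq2$, this remark applied to the matrices $B_t$ gives a sufficient condition.
\end{enumerate}

\section{The effect of feedback}\label{feedback}
\subsection{Failure of the Lyapunov criterion}
With two lags, the Lyapunov exponent is the right threshold only in a degenerate case.

\begin{prop}\label{ar2}
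Let $k=1$, $q=2$ and $A_{i,t}=a_i(Z_{t-1})$, where $(Z_t)$ is stationary and adapted and $Z_t$ is independent of $\F_{t-1}$. Let $(a_1,a_2)$ take values in a compact subset of $(0,\infty)^2$. Then $\chi^*=\gamma$ if and only if $a_2(Z_0)=b\,(a_1(Z_0)+b)$ almost surely for some constant $b>0$.
\end{prop}

Replacing $a_i$ by $\rho^ia_i$ adds $\log\rho$ to both exponents. Outside the degenerate case, there is thus an interval of values of $\rho$ for which $\gamma<0\leq\chi^*$.

\subsection{A bound in terms of information}
For model (\ref{model}), the strength of the feedback can be measured by the conditional mutual information
$$\mathcal{I}=I\left(Z_0\,;\,(\eps_s)_{s\leq0}\mid(Z_s)_{s<0}\right).$$
This is the directed information rate from the noise to the covariates. It vanishes under strict exogeneity.

\begin{theo}\label{info}
Consider (\ref{model}) with predetermined covariates and $((Z_t,\eps_t))$ stationary and ergodic. Assume {\bf A1}, {\bf A2} and (\ref{point}). If $\mathcal{I}<\infty$ and $\gamma+\mathcal{I}<0$, the conclusions of point 1 of Theorem \ref{main} hold, with $\gamma+\mathcal{I}$ in place of $\chi^*$.

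Conversely, for any $\mathcal{I}\in[0,\infty)$ and any real $\gamma\geq-\mathcal{I}$, there is such a model with these two values and no stationary solution.
\end{theo}

\subsection{A variational formula}
\begin{prop}\label{entropy}
Assume {\bf A1} with $q=1$, and write $A_t=A_{1,t}$. Then
$$\chi^*=\max\left\{\E\log A_0(J_0,J_{-1})+H(J_0\mid J_{-1},\F_{-1})\right\},$$
where $H$ is conditional entropy. The maximum is over the invariant probabilities on $\Omega\times\{1,\ldots,k\}^{\Z}$ with first marginal $\P$, and the $J_t$ are the coordinates.
\end{prop}

\paragraph{Note.} When $\F_t=\mathcal{A}$ for all $t$, this is a variational principle for $\gamma$ of the kind proved by \citet{AGD}. Under feedback, the entropy is conditioned on the past of the covariates instead of their whole path. Entropic and convex expressions of this type were used as upper bounds for $\gamma$ by \citet{GA} and \citet{PJ}. Here they give an exact growth rate.

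\section{Moments and functional dependence}\label{moments}
Suppose for this paragraph that $\F_t=\sigma(\xi_s:s\leq t)$ with $(\xi_t)$ stationary and i.i.d. Denote by $\uX_t'$ and $f_t'$ the versions of $\uX_t$ and $f_t$ in which $\xi_0$ is replaced by an independent copy $\xi_0'$. The functional dependence measure of \citet{Wu} is $\theta_{m,t}=\|d(\uX_t,\uX_t')\|_m$.

\begin{prop}\label{mom}
Assume {\bf A1-A3} with bounded matrices. Suppose that some characteristic pair has $v_t$, $1/v_t$ and $1/\lambda_t$ bounded, and that $\|\lambda_1\cdots\lambda_n\|_r=O(\rho^n)$ for some $r>0$ and $\rho<1$. Then $\chi^*<0$, and the following hold.
\begin{enumerate}
\item If $\E\,d^p(\ux,f_0(\ux))<\infty$, then $d(\ux,\uX_0)$ has a finite moment of order $pr/(1+r)$.
\item In the i.i.d.\ setting above, let $m\geq1$ and $u>0$ satisfy $1/m=1/p+1/(pr)+1/u$. Then
$$\theta_{m,t}\leq C\sum_{j=0}^t\rho^{(t-j)/p}e_j,$$
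where $e_0=\|d(\uX_0,\uX_0')\|_u$ and $e_j=\|d(f_j(\uX_{j-1}'),f_j'(\uX_{j-1}'))\|_u$ for $j\geq1$.
\end{enumerate}
\end{prop}

\paragraph{Note.} The order in point 1 is optimal. Let $k=q=1$ and $A_{1,t}=a(Z_{t-1})$, with $Z$ as in Proposition \ref{ar2} and $a$ bounded away from $0$ and $\infty$. The pair $v_t=1$, $\lambda_t=a(Z_t)$ satisfies the hypothesis if $\E a(Z_0)^r<1$.

If instead $\E a(Z_0)^r\geq1$, take $W_t=a(Z_t)^r/\E a(Z_0)^r$ in (\ref{worst}) and put $s=r/(1+r)$. For a non-anticipative stationary solution, $U_t=a(Z_t)X_t^p$ satisfies $U_t>a(Z_t)W_tU_{t-1}$, and $\E(a(Z_t)W_t)^s=(\E a(Z_0)^r)^{1-s}\geq1$. Hence $\E U_t^s=\infty$, and $X_t$ has no moment of order $pr/(1+r)$.

In particular, if $\P(a(Z_0)>1)>0$, then taking $r$ large gives a model with no moment of order $p$. So the $L^p$ conclusion of Debaly and Truquet requires a uniform bound, even for i.i.d.\ covariates.

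\section{Examples}\label{examples}
\subsection{An ARCH(2) model}\label{sarch}
Consider (\ref{arch}) with i.i.d.\ pairs $(Z_t,\eps_t)$, where $\eps_t$ is symmetric and $\eps_t^2$ is uniform on $\{1/2,3/2\}$. Condition (\ref{point}) holds with $p=2$, $A_1(z)=cz$ and $A_2(z)=c(1-z)$. For $c<1$, the rows of $B_2B_1$ sum to at most $c$, so $\gamma<0$.

Take $v_t=1$, and $\lambda_t=3c/2$ if $Z_t=1$. If $Z_t=0$, take $\lambda_t=1$ or $\lambda_t=c/2$ according as the run of zeros ending at $t$ has odd or even length. The three cases have probabilities $1/2$, $1/3$ and $1/6$. Inequality (\ref{char}) reads
$$cZ_t+\E[c(1-Z_{t+1})/\lambda_{t+1}\mid\F_t]\leq\lambda_t,$$
and it holds with equality in each case. Therefore $\chi^*\leq\frac16\log(27c^4/16)$. Every model with these coefficients is stable if $c<c^*=2\cdot3^{-3/4}\approx0.877$.

Now let $Z_t=1_{\{\eps_t^2>1\}}$, and let $h_t=Y_t^2/\eps_t^2$. Put $t_0=0$ and $t_{m+1}=t_m-2+Z_{t_m-1}$, so that $h_{t_m}=1+c\,\eps_{t_{m+1}}^2h_{t_{m+1}}$. The variables $\eps_{t_m}^2$, $m\geq1$, are i.i.d., and equal $3/2$ with probability $3/4$. Thus $h_0\geq\sum_mc^m\eps_{t_1}^2\cdots\eps_{t_m}^2$, while $\E\log(c\,\eps_{t_1}^2)=\log(c/c^*)$. The series diverges for $c\geq c^*$, so (\ref{arch}) has no solution. The threshold $c^*$ is exact.

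\subsection{Poisson autoregressions}
Let $Y_t=N^{(t)}\left(\beta(Z_{t-1})+\sum_{i=1}^qa_i(Z_{t-1})Y_{t-i}\right)$, where the $N^{(t)}$ are unit-rate Poisson processes, each independent of $\F_{t-1}$. Let $\beta$ and the $a_i$ be nonnegative, with finite $\log^+$ moments. Then {\bf A1-A3} hold with $p=1$, and Theorems \ref{main} and \ref{info} apply.

An explicit criterion is available if $Z_t$ is independent of $\F_{t-1}$, with arbitrary dependence between $Z_t$ and $N^{(t)}$. Suppose that some $b>0$ satisfies
$$\sum_{i=2}^q\E\left[\frac{a_i(Z_0)}{a_1(Z_0)+b}\right]\left(\E\frac1{a_1(Z_0)+b}\right)^{i-2}\leq b,\qquad\E\log(a_1(Z_0)+b)<0.$$
Then $v_t=1$ and $\lambda_t=a_1(Z_t)+b$ solve (\ref{char}), so $\chi^*<0$. The coefficients may be unbounded, and the same criterion serves for any scalar model satisfying (\ref{point}).

\section{Conclusion}\label{concl}
For predetermined covariates, the sign of $\chi^*$ decides exactly when a conditional contraction bound guarantees stationarity. The necessity concerns the class of models with given matrices: a particular model may be stable although $\chi^*\geq0$, as Theorem \ref{info} shows when the feedback is weak. We have proved optimality of the moment order only for $k=q=1$. For $q\geq2$, we have no formula for $\chi^*$ as explicit as Proposition \ref{entropy}.

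\section{Proofs of the results}\label{proofs}
Call a sequence $(D_t)_{t>s-q}$ in $\R_+^k$ \emph{admissible from time $s$} if $D_t$ is $\F_{\max(s,t)}$-measurable and
$$\E[D_t\mid\F_{t-1}]\preceq\sum_{i=1}^qA_{i,t}D_{t-i}\quad\text{for }t>s.$$
Put $|D|_t=|D_t|+\cdots+|D_{t-q+1}|$. Under {\bf A3}, the vectors $\Delta$ between two trajectories started at $\F_s$-measurable points $y,y'$ are admissible, and $|D|_t=d^p(f_{s+1}^t(y),f_{s+1}^t(y'))$.

\subsection{Proof of Theorem \ref{main}, point 1}
\begin{lem}\label{defl}
For each characteristic pair there is a stationary adapted process $K_t\geq1$, with $\E\log K_0<\infty$, such that for every $D$ admissible from time $s$ and every $t\geq s$,
$$\E\left[|D|_t/G_{s,t}\mid\F_s\right]\leq|D|_s,\qquad G_{s,t}=K_sK_t\lambda_s\cdots\lambda_{t-1}.$$
If the $A_{i,t}$, $v_t$, $1/v_t$ and $1/\lambda_t$ are bounded, then so is $K_t$.
\end{lem}

\begin{proof}
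For $t-q<j\leq t$, put
$$c_{j,t}=\sum_{i=t-j+1}^q\E\left[\frac{v_{j+i}A_{i,j+i}}{\lambda_t\cdots\lambda_{j+i-1}}\,\Big|\,\F_t\right],\qquad N_t=\sum_{t-q<j\leq t}c_{j,t}D_j,$$
and let $c_{t-q,t}=0$. By (\ref{char}), $c_{t,t}\preceq v_t$, and $|c_{j,t}|/(|v_j|\lambda_j\cdots\lambda_{t-1})$ has mean at most one. Hence $\log^+|c_{j,t}|$ is integrable. Separating the term $j+i=t+1$ gives
$$\lambda_tc_{j,t}=v_{t+1}A_{t+1-j,t+1}+\E[c_{j,t+1}\mid\F_t].$$
With admissibility, this yields for $t\geq s$
$$\E\Big[v_{t+1}D_{t+1}+\sum_{t+1-q<j\leq t}c_{j,t+1}D_j\,\Big|\,\F_t\Big]\leq\lambda_tN_t.$$
The variable inside the expectation dominates both $N_{t+1}$ and $v_{t+1}D_{t+1}$. By induction,
\begin{equation}\label{super}
\E\left[v_jD_j/(\lambda_s\cdots\lambda_{j-1})\mid\F_s\right]\leq N_s,\quad j>s.
\end{equation}
Define
$$K_t=q\Big(1+\sum_{t-q<j\leq t}\left(|c_{j,t}|+|1/v_j|\right)\Big)\prod_{t-q<j<t}(1+1/\lambda_j).$$
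Then $N_s\leq K_s|D|_s$. Let $t-q<j\leq t$. If $j>s$, we have $K_t\lambda_j\cdots\lambda_{t-1}\geq q|1/v_j|$, so (\ref{super}) gives $\E[|D_j|/G_{s,t}\mid\F_s]\leq|D|_s/q$. If $j\leq s$, the same bound holds because $G_{s,t}\geq q$. Summing over $j$ completes the proof.
\end{proof}

\begin{lem}\label{conv}
Assume {\bf A1-A3}. Let $G_{s,t}\geq0$, $s<t$, satisfy $G_{s+1,t+1}=G_{s,t}\circ T$. Suppose that $n^{-1}\log G_{-n,0}$ and $n^{-1}\log G_{0,n}$ have upper limits at most $\chi<0$ almost surely. Suppose also that, with $0/0=0$,
\begin{equation}\label{ratio}
\E\left[\frac{d^p(f_{s+1}^t(y),f_{s+1}^t(y'))}{G_{s,t}\,d^p(y,y')}\right]\leq1
\end{equation}
for all $\F_s$-measurable $y,y'$. Then the conclusions of point 1 hold with $\chi$ in place of $\chi^*$.
\end{lem}

\begin{proof}
Apply (\ref{ratio}) with $s=-n$, $t=0$, $y=\ux$ and $y'=f_{-n}(\ux)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for large $n$,
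$$d^p\left(f_{-n+1}^0(\ux),f_{-n}^0(\ux)\right)\leq n^2G_{-n,0}\,d^p\left(\ux,f_{-n}(\ux)\right).$$
By {\bf A2}, $\log^+d(\ux,f_{-n}(\ux))=o(n)$, so the right side decays exponentially. Hence $f_{-n}^0(\ux)$ converges to an $\F_0$-measurable limit $\uX_0$, and we set $\uX_t=\uX_0\circ T^t$. The same argument, applied to a fixed pair $(\ux,y)$, shows that the limit does not depend on the starting point.

Let $y_n=f_{t-n}^{t-1}(\ux)$. By {\bf A3}, $\E[d^p(f_t(y_n),f_t(\uX_{t-1}))\mid\F_{t-1}]\to0$ almost surely. So $f_t(y_n)\to f_t(\uX_{t-1})$ in probability, and $\uX_t=f_t(\uX_{t-1})$.

Let $Y$ be a non-anticipative solution bounded in probability. By (\ref{ratio}), $d^p(\uX_t,\underline Y_t)$ is the product of $G_{t-n,t}\,d^p(\uX_{t-n},\underline Y_{t-n})$ and a variable with mean at most one. This product tends to zero in probability, so $Y=X$. Finally, the forward rate follows from (\ref{ratio}) with $s=0$, $t=n$, $y'=\uX_0$, and the Borel--Cantelli lemma.
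\end{proof}

By the ergodic theorem, the variables $G_{s,t}$ of Lemma \ref{defl} satisfy the hypotheses of Lemma \ref{conv} with $\chi=\E\log\lambda_0$, whenever this number is negative. Letting $\E\log\lambda_0$ tend to $\chi^*$ proves point 1.

\subsection{Duality over a finite horizon}
\begin{lem}\label{dual}
Assume {\bf A1}, with $A_{1,t}\succeq\eta I$ for some $\eta>0$, and let $n\geq q$. Then
$$n\chi^*\leq\ell_n:=\sup\E\log|B_n(W_n)\cdots B_1(W_1)|,$$
where the supremum is over adapted $W_1,\ldots,W_n\in\R_+^k$ on $\Omega$ with $\E[W_t\mid\F_{t-1}]\preceq\1$.
\end{lem}

\begin{proof}
Consider the sequences $(D_t)_{t\leq n}$ admissible from time $0$ with initial values $\1$. These are exactly the solutions of $D_t=\mathrm{diag}(W_t)\sum_iA_{i,t}D_{t-i}$ with $W$ as in the statement, and then $|D|_n=|B_n(W_n)\cdots B_1(W_1)|$. The set $\mathcal{C}$ of the terminal values $|D|_n$ is therefore convex and stable under pasting along events of $\F_0$. Moreover $\ell_n\geq n\log\eta$, and $\ell_n<\infty$ by Lemma \ref{defl} and Jensen's inequality.

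\emph{Step 1: a log-optimal terminal value.} Take $g_m\in\mathcal{C}$ with $\E\log g_m\to\ell_n$. Since $(g_m+g_l)/2\in\mathcal{C}$,
$$\E\log\cosh\left(\tfrac12\log(g_m/g_l)\right)\leq\ell_n-\tfrac12(\E\log g_m+\E\log g_l)\to0.$$
By convexity of $\log\cosh$, the sequence $\log g_m$ is Cauchy in $L^1$. Along a subsequence it converges almost surely to $\log G$, where $G$ is $\F_n$-measurable and $\E\log G=\ell_n$.

For $g\in\mathcal{C}$ and $0<\theta<1/2$, we have $\E\log(1-\theta+\theta g/g_m)\leq\ell_n-\E\log g_m$. Let $m\to\infty$, then divide by $\theta$ and let $\theta\downarrow0$. Fatou's lemma, used twice, gives $\E[g/G]\leq1$. Apply this to $1_Cg+1_{C^c}g_m$ with $C\in\F_0$, and let $m\to\infty$. We get $\E[1_Cg/G]\leq\P(C)$, that is,
\begin{equation}\label{num}
\E[g/G\mid\F_0]\leq1,\quad g\in\mathcal{C}.
\end{equation}

\emph{Step 2: predictable weights.} Let $\esssup(h\mid\F)$ be the smallest $\F$-measurable variable dominating $h$, taken entrywise. For $t=n,n-1,\ldots,1$, define row vectors with entries in $[0,\infty]$ by
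$$h_t=\E\Big[1_{\{t>n-q\}}G^{-1}\1'+\sum_{i:\,t+i\leq n}u_{t+i}A_{i,t+i}\,\Big|\,\F_t\Big],\qquad u_t=\esssup(h_t\mid\F_{t-1}),$$
with $0\cdot\infty=0$. We claim that
\begin{equation}\label{init}
\E\Big[\sum_{1\leq l\leq i\leq q}u_lA_{i,l}\1\,\Big|\,\F_0\Big]\leq1.
\end{equation}
For $M\geq2$, run the same recursion with $\tilde u_t=(1-1/M)\min\{M,\esssup(\tilde h_t\mid\F_{t-1})\}$. By backward induction, $\tilde u_t\uparrow u_t$ as $M\uparrow\infty$. The event $C_{j,t}=\{\tilde h_{j,t}\geq\tilde u_{j,t}\}$ has positive conditional probability given $\F_{t-1}$, almost surely. Let $D$ be the sequence generated by $W_{j,t}=1_{C_{j,t}}/\P(C_{j,t}\mid\F_{t-1})$. Then
\begin{equation}\label{gain}
\E[\tilde h_tD_t\mid\F_{t-1}]\geq\tilde u_t\sum_iA_{i,t}D_{t-i}.
\end{equation}
For $0\leq t\leq n$, put
$$V_t=\sum_{1-q\leq j\leq t}\Big(1_{\{j>n-q\}}G^{-1}\1'+\sum_{i:\,t<j+i\leq n}\tilde u_{j+i}A_{i,j+i}\Big)D_j.$$
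To pass from $V_{t-1}$ to $V_t$, one removes the right side of (\ref{gain}) and adds the term $j=t$. The conditional expectation of that term given $\F_{t-1}$ is the left side of (\ref{gain}). So $\E[V_t\mid\F_0]$ is nondecreasing in $t$. Now $V_n=|D|_n/G$, and $V_0$ is the sum in (\ref{init}) with $\tilde u$ in place of $u$. Hence (\ref{init}) follows from (\ref{num}) and monotone convergence.

By (\ref{init}), $u_1\preceq\eta^{-1}\1'$. By construction, $u_t\succeq\eta u_{t+1}$ and $u_n\succeq G^{-1}\1'$. Thus $\eta^{n-t}G^{-1}\1'\preceq u_t\preceq\eta^{-t}\1'$, and $\log u_t$ is integrable.

\emph{Step 3: a periodic pair.} For $t=mn+j$ with $m\in\Z$ and $1\leq j\leq n$, let $\hat v_t=u_j\circ T^{mn}$. Let $\hat\lambda_t=G\circ T^{mn}$ if $j=n$, and $\hat\lambda_t=1$ otherwise. We check (\ref{char}) for $(\hat v,\hat\lambda)$. It is enough to take $1\leq t\leq n$.

The terms with $t+i\leq n$ equal $\E[u_{t+i}A_{i,t+i}\mid\F_t]$. Terms with $t+i>n$ occur only if $t>n-q$, and their sum is
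$$\E\Big[G^{-1}\sum_{i>n-t}\left(u_{t+i-n}A_{i,t+i-n}\right)\circ T^n\,\Big|\,\F_t\Big].$$
Conditioning first on $\F_n$ and using (\ref{init}), we see that this is at most $\E[G^{-1}\mid\F_t]\1'$. The left side of (\ref{char}) is therefore at most $h_t\preceq u_t=\hat v_t$.

\emph{Step 4: a stationary pair.} The $n$ shifted pairs $(\hat v_{t-r}\circ T^r,\hat\lambda_{t-r}\circ T^r)$, $0\leq r<n$, all satisfy (\ref{char}). Their entrywise geometric mean is the stationary pair
$$v_t=\prod_{j=1}^n\left(u_j\circ T^{t-j}\right)^{1/n},\qquad\lambda_t=\left(G\circ T^{t-n}\right)^{1/n}.$$
Each entry of the left side of (\ref{char}) is a positive linear functional of the variables $v_{t+i}/(\lambda_t\cdots\lambda_{t+i-1})$. By H\"older's inequality, the geometric mean satisfies (\ref{char}) as well. It has the required measurability and integrability, and $\E\log\lambda_0=\ell_n/n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, points 2 and 3}\label{scomp}
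Let $Q$ be a multiplier. By (\ref{mult}), each characteristic pair remains one on $\bar\Omega$. Lemma \ref{defl}, whose proof does not use ergodicity, applies to $D_t=\mathrm{diag}(W_t)\sum_iA_{i,t}D_{t-i}$ with initial values $\1$. Jensen's inequality then gives $\gamma(Q)\leq\E\log\lambda_0$, so $\gamma(Q)\leq\chi^*$. If $\chi^*=-\infty$, the choice $W_t=\1$ proves point 2. From now on, $\chi^*>-\infty$.

\emph{Compactness.} For measures with fixed first marginal, weak convergence implies convergence of $\E_Q\psi$ for all bounded $\psi$ that are measurable in $\omega$ and continuous in $w$ \citep{JM}. The set $\mathcal{M}$ is convex and stable under $\bar T$, and it is tight because $\E_Q|W_t|\leq k$. It is also closed. Indeed, (\ref{mult}) is equivalent to the conditions
$$\E_Q\left[(g-\E[g\mid\F_t])\psi\right]=0,\qquad\E_Q\left[(\min(W_{j,t+1},M)-1)\psi\right]\leq0,$$
for all $t,g,j,M$ and all nonnegative $\bar\F_t$-measurable test functions $\psi$ of the above type. So $\mathcal{M}$ is compact.

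Let $\phi_m^\eta$ be $\log|B_m(W_m)\cdots B_1(W_1)|$ computed with $A_{1,t}+\eta I$ in place of $A_{1,t}$, where $0\leq\eta\leq1$. By {\bf A1} and $\E_Q|W_t|\leq k$, the function $\max(\phi_m^\eta,-M)$ is uniformly integrable over $\mathcal{M}$. Its expectation is thus continuous on $\mathcal{M}$. It follows that $Q\mapsto\E_Q\phi_m^0$ is upper semicontinuous. On multipliers, $\gamma(Q)=\inf_mm^{-1}\E_Q\phi_m^0$ is upper semicontinuous and affine.

\emph{A maximizer.} Increasing the matrices cannot decrease $\chi^*$. By Lemma \ref{dual} with $\eta=1/n$, there are $W_1,\ldots,W_n$ on $\Omega$ with $\E\phi_n^{1/n}\geq n\chi^*-1$. Put $W_t=\1$ for the other $t$, and let $Q_n\in\mathcal{M}$ be the law of $(\omega,W)$. Let $Q$ be a limit point of $\bar Q_n=n^{-1}\sum_{j=0}^{n-1}Q_n\circ\bar T^{-j}$. Then $Q$ is a multiplier.

Fix $m$, $M$ and $\eta>0$, and put $\psi=\max(\phi_m^\eta,-M)$. Cut $\{1,\ldots,n\}$ into blocks of length $m$ and at most $2m$ single points, and average over the $m$ possible offsets. Submultiplicativity gives, for large $n$,
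$$n\chi^*-1\leq\frac nm\,\E_{\bar Q_n}\psi+M+2m\sup_{Q'\in\mathcal{M}}\E_{Q'}\max(\phi_1^1,0).$$
Hence $m\chi^*\leq\E_Q\psi$. Letting $\eta\downarrow0$ and $M\uparrow\infty$ gives $m\chi^*\leq\E_Q\phi_m^0$ for every $m$. So $\gamma(Q)=\chi^*$.

\emph{Ergodicity.} The maximizers form a nonempty compact face of the set of multipliers. By the Krein--Milman theorem, this face contains an extreme point $Q^*$. Let $C$ be an invariant event with $Q^*(C)>0$. Since the $\bar\F_t$ generate the product $\sigma$-field, $C$ belongs to every $\bar\F_t$ up to null sets. The first marginal of $Q^*(\cdot\mid C)$ is invariant and absolutely continuous with respect to $\P$, so it equals $\P$. Thus $Q^*(\cdot\mid C)$ satisfies (\ref{mult}) and is a multiplier. Extremality forces $Q^*(C)=1$. This proves point 2.

\emph{Point 3.} Model (\ref{worst}) satisfies {\bf A2} with $\ux=0$. It satisfies {\bf A3} by (\ref{mult}) and the reverse triangle inequality in a weighted $\ell^p$ space.

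Suppose that it has a strictly stationary solution, and let $V_t$ stack $X_t^p,\ldots,X_{t-q+1}^p$. Then $V_t\succeq\1$, and $q$ iterations of (\ref{worst}) give
$$B_t(W_t)\cdots B_{t-q+1}(W_{t-q+1})V_{t-q}\preceq V_t-\1\preceq(1-1/|V_t|)V_t.$$
Consequently,
$$|B_{nq}(W_{nq})\cdots B_1(W_1)|\leq|V_{nq}|\exp\Big(-\sum_{j=1}^n1/|V_{jq}|\Big).$$
By Birkhoff's theorem, $n^{-1}\sum_j1/|V_{jq}|$ has a positive limit, while $n^{-1}\log|V_{nq}|\to0$ in probability. The theorem of \citet{FK} then gives $\gamma(Q^*)<0$, which contradicts $\chi^*\geq0$. \qed

\subsection{Proof of Proposition \ref{ar2}}
If $a_2=b(a_1+b)$, then $v_t=1$ and $\lambda_t=a_1(Z_t)+b$ solve (\ref{char}). Moreover $(1,b)B_t=\lambda_{t-1}(1,b)$, so $\chi^*\leq\E\log\lambda_0=\gamma$.

For the converse, consider the stationary continued fractions
$$x_t=A_{1,t}+A_{2,t}/x_{t-1},\qquad y_t=A_{2,t+1}/(A_{1,t+1}+y_{t+1}).$$
They converge uniformly, because the entries of $B_{t+1}B_t$ lie in a compact subset of $(0,\infty)$. Note that $x_t$ is $\F_{t-1}$-measurable and that $y_{t+1}$ is independent of $\F_t$. Put
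$$\pi_t=\frac{x_t}{x_t+y_t},\qquad W_t=\frac{\E[\pi_t\mid\F_t]}{\E[\pi_t\mid\F_{t-1}]}.$$
The process $W$ defines a multiplier and is bounded away from $0$ and $\infty$.

The upper left entry of $B_n\cdots B_1$ is a weighted sum over the paths from $0$ to $n$ with steps $1$ and $2$. Inserting $W$ multiplies the weight of a path by $W_t$ at each visited time $t\geq1$. Let $L_t$ and $R_t$ be the total weights of the paths from $0$ to $t$ and from $t$ to $n$. The share of the paths that visit $t$ is
$$\frac{L_tR_t}{L_tR_t+L_{t-1}A_{2,t+1}R_{t+1}}.$$
The ratios $L_t/L_{t-1}$ and $A_{2,t+1}R_{t+1}/R_t$ obey the recursions of $x_t$ and $y_t$. So this share is uniformly close to $\pi_t$ when $t$ and $n-t$ are large. Jensen's inequality over paths and Theorem \ref{main} give
$$\chi^*\geq\gamma+\E[\pi_0\log W_0]=\gamma+\E\left[\E[\pi_0\mid\F_{-1}]\,W_0\log W_0\right].$$
The last expectation is positive unless $W_0=1$ almost surely.

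Assume now that $\chi^*=\gamma$, so that $W_0=1$. If $(a_1,a_2)(Z_0)$ is constant, the required $b$ exists. Otherwise take $\alpha\neq\alpha'$ in its support, and put $U=\alpha_2/(\alpha_1+y_1)$ and $U'=\alpha_2'/(\alpha_1'+y_1)$. By independence and continuity, $W_0=1$ implies
\begin{equation}\label{stie}
\E[x/(x+U)]=\E[x/(x+U')]
\end{equation}
for every $x$ in the support $S$ of $x_0$.

The maps $x\mapsto\alpha_1+\alpha_2/x$ and $x\mapsto\alpha_1'+\alpha_2'/x$ are injective and send $S$ into itself. Each has a fixed point that attracts all of $(0,\infty)$. If the two fixed points coincided, $\alpha_1-\alpha_1'$ and $\alpha_2-\alpha_2'$ would be nonzero with opposite signs. Then $U-U'$ would have a constant strict sign, contradicting (\ref{stie}). So the fixed points differ, and the compact set $S$ is infinite.

By analyticity, $U$ and $U'$ have the same Stieltjes transform, hence the same law. Comparing the means and variances of $1/U$ and $1/U'$ shows that $y_1$ is a constant $b$. The recursion for $y_t$ now gives $a_2=b(a_1+b)$. \qed

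\subsection{Proof of Theorem \ref{info}}
We work on the canonical space of $((Z_t,\eps_t))$. Since $\mathcal{I}<\infty$, the law of $Z_t$ given $\F_{t-1}\vee\sigma(\eps_t)$ has a density with respect to its law given $(Z_j)_{j<t}$. Let $L_t$ be this density evaluated at $Z_t$. Then $(\log L_t)$ is stationary and integrable, with mean $\mathcal{I}$.

Fix $s$, and let $\P'$ agree with $\P$ on $\F_s$. For $j>s$, under $\P'$, draw $\eps_j$ from its marginal law and, independently, $Z_j$ from its conditional law given $(Z_l)_{l<j}$. Because the covariates are predetermined, $d\P/d\P'=L_{s+1}\cdots L_t$ on $\F_t$.

Under $\P'$, the variables $(\eps_j)_{j>s}$ are i.i.d.\ and independent of $\F_s\vee\sigma(Z_j:j\in\Z)$. Iterating (\ref{point}) conditionally on this $\sigma$-field gives
$$\E'\left[\frac{d^p(f_{s+1}^t(y),f_{s+1}^t(y'))}{|B_t\cdots B_{s+1}|\,d^p(y,y')}\right]\leq1.$$
Hence (\ref{ratio}) holds under $\P$ with $G_{s,t}=|B_t\cdots B_{s+1}|\,L_{s+1}\cdots L_t$. By the theorems of Birkhoff and Furstenberg--Kesten, Lemma \ref{conv} applies with $\chi=\gamma+\mathcal{I}$.

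For the converse, choose $k$ with $\log k\geq\mathcal{I}$. Let the pairs $(\eps_t,Z_t)$ be i.i.d., with $\eps_t$ uniform on $\{1,\ldots,k\}$ and
$$\P(Z_t=j\mid\eps_t)=W_{j,t}/k,\qquad W_{j,t}=\theta+(1-\theta)k\,1_{\{\eps_t=j\}}.$$
The information rate is $\E\log W_{Z_0,0}$. It takes all values in $[0,\log k]$ as $\theta$ runs over $[0,1]$, so we can make it equal to $\mathcal{I}$. Consider
$$X_{j,t}=1+e^{\gamma}W_{j,t}X_{Z_{t-1},t-1},\quad1\leq j\leq k.$$
This is (\ref{worst}) with $p=q=1$, where $A_1(z)$ has column $z$ equal to $e^\gamma\1$ and all other columns zero. The exponent of these matrices is $\gamma$, and the exponent of the matrices $B_t(W_t)$ is $\gamma+\mathcal{I}\geq0$. The proof of point 3 of Theorem \ref{main} shows that there is no stationary solution. \qed

\subsection{Proof of Proposition \ref{entropy}}
Write $\Phi(Q)$ for the expression to be maximized. Let $Q$ be invariant and let $(v,\lambda)$ be a characteristic pair. Jensen's inequality, conditionally on $J_{-1}$ and $\F_{-1}$, gives
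$$\Phi(Q)+\E\log v_0(J_0)\leq\E\log(v_0A_0)(J_{-1})\leq\E\log\lambda_{-1}+\E\log v_{-1}(J_{-1}).$$
The terms in $v$ cancel by invariance, so $\Phi(Q)\leq\chi^*$.

For the other inequality we may assume $\chi^*>-\infty$. Put $A_t^\eta=A_t+\eta I$, and let $\Phi_\eta$ be the corresponding functional. For $\eta=1/n$, take $W$ on $\Omega$ with $\E\phi_n^\eta\geq n\chi^*-1$, as in Section \ref{scomp}. Given $\omega$, draw $(J_0,\ldots,J_n)$ with probabilities
$$g(j_0,\ldots,j_n)=e^{-\phi_n^\eta}\prod_{t=1}^nW_{j_t,t}\,A_t^\eta(j_t,j_{t-1}).$$
Set $J_t=1$ for the other $t$, and call the joint law $Q_n$. Let $p_t(j\mid i)=Q_n(J_t=j\mid J_{t-1}=i,\F_{t-1})$. By Jensen's inequality,
$$\E\log\frac{\prod_tW_{J_t,t}\,p_t(J_t\mid J_{t-1})}{g(J_0,\ldots,J_n)}\leq\log\E\sum_{j_0,\ldots,j_n}\prod_tW_{j_t,t}\,p_t(j_t\mid j_{t-1})\leq\log k.$$
The last step conditions successively on $\F_{n-1},\ldots,\F_0$. Substituting the expression of $g$, we obtain
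$$\sum_{t=1}^n\Phi_{1/n}(Q_n\circ\bar T^{-t})\geq n\chi^*-1-\log k,$$
where $\bar T$ now shifts $J$.

The entropy term is the infimum of $-\E_Q\log p(J_0\mid J_{-1})$ over $\F_{-1}$-measurable stochastic matrices $p$ with entries bounded away from zero. Hence $\Phi_\eta$ is concave and upper semicontinuous on the measures with first marginal $\P$, and it is nondecreasing in $\eta$. Any limit point $Q$ of $n^{-1}\sum_tQ_n\circ\bar T^{-t}$ is invariant and satisfies $\Phi_\eta(Q)\geq\chi^*$ for all $\eta>0$. Letting $\eta\downarrow0$ gives $\Phi(Q)\geq\chi^*$. \qed

\subsection{Proof of Proposition \ref{mom}}
Jensen's inequality gives $\E\log\lambda_0\leq\log\rho<0$. Since $K_t$ is bounded, $\|G_{s,t}\|_r\leq C\rho^{t-s}$.

\begin{enumerate}
\item Let $\delta_n=d^p(f_{-n+1}^0(\ux),f_{-n}^0(\ux))$. Lemma \ref{defl} gives $\E[\delta_n/G_{-n,0}]\leq\E\,d^p(\ux,f_0(\ux))$. By H\"older's inequality,
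$$\|\delta_n\|_{r/(1+r)}\leq\|\delta_n/G_{-n,0}\|_1\,\|G_{-n,0}\|_r=O(\rho^n).$$
So $\sum_n\delta_n^{1/p}$ has a finite moment of order $pr/(1+r)$, and so does $d(\ux,\uX_0)$.

\item Inequality (\ref{ratio}) holds conditionally on $\xi_0'$. For $y,y'$ measurable with respect to $\F_j\vee\sigma(\xi_0')$, H\"older's inequality with three factors gives
$$\|d(f_{j+1}^t(y),f_{j+1}^t(y'))\|_m\leq C\rho^{(t-j)/p}\|d(y,y')\|_u.$$
Apply this to the consecutive terms of the chain $\uX_t=f_1^t(\uX_0)$, $f_1^t(\uX_0')$, $f_2^t(\uX_1'),\ldots,\uX_t'$, and use the triangle inequality in $L^m$. \qed
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem[Arnold et al.(1994)]{AGD} L. Arnold, V. M. Gundlach and L. Demetrius. Evolutionary formalism for products of positive random matrices. \emph{Ann. Appl. Probab.} 4, 1994.
\bibitem[Babaei et al.(2018)]{BES} E. Babaei, I. V. Evstigneev and K. R. Schenk-Hopp\'e. Log-optimal and rapid paths in von Neumann--Gale dynamical systems. arXiv:1811.08474.
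\bibitem[Bougerol and Picard(1992)]{BP} P. Bougerol and N. Picard. Strict stationarity of generalized autoregressive processes. \emph{Ann. Probab.} 20, 1992.
\bibitem[Brandt(1986)]{Bra} A. Brandt. The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary coefficients. \emph{Adv. Appl. Probab.} 18, 1986.
\bibitem[Chamberlain(1982)]{Cha} G. Chamberlain. The general equivalence of Granger and Sims causality. \emph{Econometrica} 50, 1982.
\bibitem[Debaly and Truquet(2019)]{DT} Z. M. Debaly and L. Truquet. Iterations of dependent random maps and exogeneity in nonlinear dynamics. arXiv:1908.00845.
\bibitem[Doukhan et al.(2023)]{DNT} P. Doukhan, M. H. Neumann and L. Truquet. Stationarity and ergodic properties for some observation-driven models in random environments. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem[Elton(1990)]{Elt} J. H. Elton. A multiplicative ergodic theorem for Lipschitz maps. \emph{Stochastic Process. Appl.} 34, 1990.
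\bibitem[Furstenberg and Kesten(1960)]{FK} H. Furstenberg and H. Kesten. Products of random matrices. \emph{Ann. Math. Statist.} 31, 1960.
\bibitem[Gharavi and Anantharam(2005)]{GA} R. Gharavi and V. Anantharam. An upper bound for the largest Lyapunov exponent of a Markovian product of nonnegative matrices. \emph{Theoret. Comput. Sci.} 332, 2005.
\bibitem[Jacod and M\'emin(1981)]{JM} J. Jacod and J. M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es} XV, 1981.
\bibitem[Kelly(1956)]{Kel} J. L. Kelly. A new interpretation of information rate. \emph{Bell System Tech. J.} 35, 1956.
\bibitem[Kramkov and Schachermayer(1999)]{KS} D. Kramkov and W. Schachermayer. The asymptotic elasticity of utility functions and optimal investment in incomplete markets. \emph{Ann. Appl. Probab.} 9, 1999.
\bibitem[Lovas and R\'asonyi(2021)]{LR} A. Lovas and M. R\'asonyi. Markov chains in random environment with applications in queueing theory and machine learning. \emph{Stochastic Process. Appl.} 137, 2021.
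\bibitem[Lovas and Truquet(2025)]{LT} A. Lovas and L. Truquet. Mixing properties of some Markov chains models in random environments. arXiv:2509.16118.
\bibitem[Permuter et al.(2011)]{PKW} H. H. Permuter, Y.-H. Kim and T. Weissman. Interpretations of directed information in portfolio theory, data compression, and hypothesis testing. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem[Protasov and Jungers(2012)]{PJ} V. Yu. Protasov and R. M. Jungers. Convex optimization methods for computing the Lyapunov exponent of matrices. arXiv:1201.3218.
\bibitem[Rivoire and Leibler(2011)]{RL} O. Rivoire and S. Leibler. The value of information for populations in varying environments. \emph{J. Stat. Phys.} 142, 2011.
\bibitem[Robbins and Siegmund(1971)]{RS} H. Robbins and D. Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, Academic Press, 1971.
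\bibitem[Sturman and Stark(2000)]{SS} R. Sturman and J. Stark. Semi-uniform ergodic theorems and applications to forced systems. \emph{Nonlinearity} 13, 2000.
\bibitem[Truquet(2021)]{T21} L. Truquet. Ergodic properties of some Markov chains models in random environments. arXiv:2108.06211.
\bibitem[Truquet(2023)]{T23} L. Truquet. Strong mixing properties of discrete-valued time series with exogenous covariates. \emph{Stochastic Process. Appl.} 160, 2023.
\bibitem[Wu(2005)]{Wu} W. B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 2005.
\bibitem[Wu and Shao(2004)]{WS} W. B. Wu and X. Shao. Limit theorems for iterated random functions. \emph{J. Appl. Probab.} 41, 2004.
\end{thebibliography}
\end{document}
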